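\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\Seq}{{\rm Seq}}
\newcommand{\Coll}{{\rm Coll}}

\begin{document}

\title{Nonproper Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Kunen about forcing with the perfect sets whose
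projections to all infinite sets of coordinates are uncountable: some
conditions collapse the continuum to $\aleph_0$, while others are atoms. We
also determine exactly which forcing notions appear below a condition.
\end{abstract}

\maketitle

\section{Introduction}
Kunen asked whether $\omega_1$ is collapsed by the forcing notion
\[\bK=\big\{P\subseteq 2^\omega: P\mbox{ is perfect and }\{x\rest I:x\in P\}
\mbox{ is uncountable for all }I\in[\omega]^\omega\big\},\]
ordered by inclusion. The question is Problem 5.2 in Miller's list
\cite{Mi}, and we know of no earlier answer. The members of $\bK$ are exactly
the perfect splitting families. If the same demand is made of every nonempty
relatively open subset of $P$, one gets the splitting trees of Spinas
\cite{Sp04}, and forcing with those is well known to be proper (see, e.g.,
\cite[Section 2]{Sc}). They are not dense in $\bK$, however. The reals which
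vanish on all even or on all odd integers form a condition containing no
splitting tree.

Ros{\l}anowski, Shelah and Spinas \cite{RSS} studied forcing with sequences
of finite sets $w_n$ such that $\lim_n|w_n|=\infty$. There, as in $\bK$, a
condition has to be large along every infinite set of coordinates. They
discovered that such a demand can leave enough room to write an arbitrary
ground model real into the generic object. The writing is done block by
block, and each block carries one bit of the real together with the key to
the next block. For other results on definable forcings which fail to be
proper, see Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMS} on Silver
forcing with positive lower density, and Schilhan \cite{Sc} on refining and
eventually different families.

We will bring the coding of \cite{RSS} into $\bK$. In the second section we
adapt it to an $F_\sigma$ family of subsets of a countable set. The obstacle
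to using it in $\bK$ is that a splitting family may have closed splitting
subsets of very irregular shapes. This is overcome in the third section, where
we assemble a condition from compact pieces, each of which is useless unless
it is kept whole (Theorem \ref{main}). In the fourth section we conclude that
every closed countably splitting family, in particular $2^\omega$, contains a
condition which collapses $\con$ to $\aleph_0$ and also a condition which is
minimal (Corollary \ref{kunen}). Thus $\bK$ does not preserve $\omega_1$, but
the collapse is not forced by every condition. In fact the forcings occurring
below conditions of $\bK$ are, up to equivalence, precisely the upward closed
$\boldsymbol\Pi^1_2$ families of sets of integers ordered by inclusion
(Corollary \ref{cones}).
\medskip

\noindent{\bf Notation}\qquad We follow Jech \cite{Je}. All our posets of sets
are ordered by inclusion, and {\em the smaller set is the stronger
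condition}. Two posets are {\em equivalent\/} if their Boolean completions are
isomorphic. Subsets of a countable set are identified with their
characteristic functions. The length of a finite sequence $s$ is $\lh(s)$, and
for $s\in 2^{<\omega}$ the set of reals extending $s$ is $[s]$. Spaces of
compact sets carry the Vietoris topology.
\medskip

\noindent{\bf Splitting background:}\qquad It will be convenient to restate
Kunen's definition and to allow closed sets which are not perfect.

\begin{definition}
\begin{enumerate}
\item A set $x\subseteq\omega$ {\em splits\/} $I$ if both $I\cap x$ and
$I\setminus x$ are infinite. A family $F\subseteq 2^\omega$ is {\em
splitting\/} if every $I\in[\omega]^\omega$ is split by a member of $F$. It is
{\em countably splitting\/} if for any $I_0,I_1,\ldots\in[\omega]^\omega$ a
single member of $F$ splits all the $I_n$.
\item For a closed splitting family $P$, the {\em cone\/} $\bK_P$ is the poset
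of all closed splitting subsets of $P$.
\item A {\em monotone family\/} on a countably infinite set $N$ is a nonempty
$\cA\subseteq\cP(N)\setminus\{\emptyset\}$ which is closed under supersets.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{basic}
\begin{enumerate}
\item A family $F\subseteq 2^\omega$ is splitting if and only if
$\{x\rest I:x\in F\}$ is uncountable for every $I\in[\omega]^\omega$.
\item If $P$ is a closed splitting family with perfect kernel $P'$, then
$P'\in\bK$ and $\{F\in\bK:F\subseteq P'\}$ is dense in $\bK_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad If no member of $F$ splits $I$, then all the restrictions $x\rest I$
are eventually constant, so there are countably many of them. Conversely,
suppose that these restrictions can be listed as $x_0,x_1,\ldots$. Choose
infinite sets $I\supseteq I_0\supseteq I_1\supseteq\ldots$ with $x_k$ constant
on $I_k$. An infinite subset of $I$ almost contained in every $I_k$ is split
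by no member of $F$.

(2)\quad The criterion in (1) is not affected by removing countably many
points. So the perfect kernel of any $F\in\bK_P$ belongs to $\bK$, and it is a
subset of $P'$.
\end{proof}

Hence $\bK_P$ is equivalent to the part of $\bK$ below $P'$.

\section{Collapsing families}
Here we produce a monotone family which collapses $\con$. The argument is that
of \cite[Lemma 2.3 and Proposition 2.2]{RSS}. We measure the sets $w_n$ by
their proportion rather than by their size, which makes the family
$F_\sigma$.

\begin{definition}
\label{defC}
For $i<\omega$ let
\[H_i=\{0,\ldots,2^i-1\},\qquad E_i=\cP(H_i),\qquad N_i=2\cdot|E_{i+1}|.\]
The elements of $E_i$ are called {\em keys}. Divide $\omega$ into consecutive
intervals $J_i$ with $|J_i|=N_i\cdot|E_i|$, and put $H(n)=H_i$ for $n\in J_i$.
\begin{enumerate}
\item Identify $E_{i+1}\times 2$ with the set of residues modulo $N_i$. For
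$e\in E_i$ and $v:J_i\longrightarrow H_i$ let
\[f_i(e,v)=\big(|\{n\in J_i:v(n)\in e\}|\bmod N_i\big)\in E_{i+1}\times 2.\]
\item For $w\subseteq\{(n,h):n<\omega,\ h\in H(n)\}$ write
$w_n=\{h:(n,h)\in w\}$. Let
\[\cC_k=\{w:(\forall n<\omega)(|w_n|\geq 2^{-k}|H(n)|)\}\qquad\mbox{and}
\qquad\cC=\bigcup_{k<\omega}\cC_k.\]
\end{enumerate}
\end{definition}

Each $\cC_k$ is a closed monotone family, so $\cC$ is an $F_\sigma$ monotone
family.

\begin{lemma}
\label{key}
Suppose that $w_n\subseteq H_i$ and $|w_n|\geq 2$ for $n\in J_i$. Then there is
a key $e\in E_i$ with the following property.
\begin{enumerate}
\item[$(*)$] For each $b\in E_{i+1}\times 2$ there are $w'_n\subseteq w_n$
(for $n\in J_i$) such that $|w'_n|\geq|w_n|/3$, and $f_i(e,v)=b$ for all
$v\in\prod_{n\in J_i}w'_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in J_i$ pick a subset of $w_n$ of size $\lfloor|w_n|/2\rfloor$. As
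$|J_i|=N_i\cdot|E_i|$, the same set $e\in E_i$ is picked for all $n$ in some
$J\subseteq J_i$ of size $N_i$. For $n\in J$, both $w_n\cap e$ and
$w_n\setminus e$ have at least $|w_n|/3$ elements.

Let $b$ be given. For $n\in J_i\setminus J$ let $w'_n$ be the larger of
$w_n\cap e$ and $w_n\setminus e$, and let $c$ be the number of such $n$ with
$w'_n\subseteq e$. Take $c'<N_i$ with $c+c'\equiv b$ modulo $N_i$. Put
$w'_n=w_n\cap e$ for exactly $c'$ elements $n$ of $J$, and
$w'_n=w_n\setminus e$ for the others. Then every $v\in\prod_{n\in J_i}w'_n$
takes a value in $e$ exactly $c+c'$ times.
\end{proof}

\begin{proposition}
\label{collapse}
The poset $\cC$ forces that the set of ground model reals is countable. It is
equivalent to $\Coll(\omega,\con)$.
\end{proposition}

\begin{proof}
For each $n$, the conditions $w$ with $|w_n|=1$ are dense in $\cC$. So there is
a name $\dot W$ for an element of $\prod_nH(n)$ such that every $w\in\cC$
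forces $(\forall n)(\dot W(n)\in w_n)$. For $i<\omega$ and $e\in E_i$ define
names $\dot\eta_{i,e},\dot\rho_{i,e}$ for functions on $[i,\omega)$ by the
recursion
\[\dot\eta_{i,e}(i)=e,\qquad
\big(\dot\eta_{i,e}(j+1),\dot\rho_{i,e}(j)\big)=
f_j\big(\dot\eta_{i,e}(j),\dot W\rest J_j\big).\]

Let $w\in\cC_k$ and $r\in 2^\omega$, and put $i=k+1$. If $j\geq i$ and
$n\in J_j$, then $|w_n|\geq 2$. So Lemma \ref{key} gives a key $e_j\in E_j$ for
every $j\geq i$. Having fixed all these keys, apply $(*)$ on $J_j$ with
$b=(e_{j+1},r(j))$ to get sets $w'_n$ for $n\in J_j$. On the intervals $J_j$
with $j<i$ let $w'_n=w_n$. Then $w'\subseteq w$ and $w'\in\cC_{k+2}$. By
induction on $j\geq i$, the condition $w'$ forces
\[\dot\eta_{i,e_i}(j)=e_j\qquad\mbox{and}\qquad\dot\rho_{i,e_i}(j)=r(j).\]
Thus in the extension every ground model real eventually agrees with one of
the countably many functions $\dot\rho_{i,e}$.

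Finally, $|\cC|=\con$, and a poset of uncountable size $\lambda$ which forces
that $\lambda$ is countable is equivalent to $\Coll(\omega,\lambda)$
\cite[Lemma 26.7]{Je}.
\end{proof}

\section{Cones from monotone families}
We will show that every $\boldsymbol\Pi^1_2$ monotone family is equivalent to
a cone, and that the cone can be found inside any closed countably splitting
family $R$. The first lemma lets us steer a point of $R$ by a sequence of
commands. The command $(n,i)$ asks for the value $i$ at $n$, and the idle
command $*$ puts $0$ at a coordinate fixed in advance. The tree used in the
proof is a splitting tree in the sense of \cite{Sp04}.

\begin{lemma}
\label{steer}
Let $R\subseteq 2^\omega$ be closed and countably splitting. There are
pairwise disjoint finite sets $L_p$ (for $p<\omega$) with cofinite union in
$\omega$, points $d_p\in L_p$, and a continuous map
\[\Psi:\Gamma\longrightarrow R,\qquad\mbox{where}\quad
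\Gamma=\prod_{p<\omega}\big(\{*\}\cup(L_p\times 2)\big),\]
such that for all $u\in\Gamma$ and $p<\omega$:
\begin{enumerate}
\item[$(\alpha)$] if $u(p)=*$, then $\Psi(u)(d_p)=0$;
\item[$(\beta)$] if $p>0$, $u(p-1)=*$ and $u(p)=(n,i)$, then $\Psi(u)(n)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families which are not countably splitting form a $\sigma$--ideal. Remove
from $R$ all the sets $[s]$ for which $R\cap[s]$ is in this ideal. What remains
is a nonempty closed set $R'$ all of whose nonempty pieces $R'\cap[s]$ are
countably splitting. Let $T$ be the tree of initial segments of members of
$R'$. For $s\in T$, only finitely many coordinates are constant on
$R'\cap[s]$, since otherwise some infinite set would not be split there. So we
may choose $0=l_0<l_1<\ldots$ such that whenever $s\in T$, $\lh(s)=l_j$,
$n\geq l_{j+1}$ and $i<2$, some $x\in R'\cap[s]$ has $x(n)=i$. Put
\[L_p=[l_{3p+1},l_{3p+4})\qquad\mbox{and}\qquad d_p=l_{3p+2}.\]

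Given $u\in\Gamma$, we define an increasing sequence of nodes $s_p\in T$ with
$\lh(s_p)\in\{l_{3p},l_{3p+1}\}$, starting from the empty node and always
making the lexicographically least choice.
\begin{itemize}
\item If $u(p)=*$, extend $s_p$ to length $l_{3p+1}$, and then to a node
$s_{p+1}$ of length $l_{3p+3}$ with $s_{p+1}(d_p)=0$.
\item If $u(p)=(n,i)$, extend $s_p$ to a node $s_{p+1}$ of length $l_{3p+4}$.
In the case $\lh(s_p)=l_{3p}$, do it so that $s_{p+1}(n)=i$.
\end{itemize}
Let $\Psi(u)=\bigcup_ps_p$. The map is continuous because $s_p$ depends only
on $u\rest p$. Clause $(\alpha)$ is immediate, and $(\beta)$ holds because
$u(p-1)=*$ implies $\lh(s_p)=l_{3p}$.
\end{proof}

Let $\Seq=(\omega\times\omega)^{<\omega}$, ordered by extension. An {\em
antichain\/} in $\Seq$ is a set of pairwise incomparable nodes. For
$z\in(\omega\times\omega)^\omega$ let $B_z=\{z\rest n:n<\omega\}$. The two
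coordinate sequences of a node $t$ are denoted by $t^0,t^1$, and those of $z$
by $z^0,z^1$. The next lemma uses the familiar device of letting a sparse set
bound a witness; compare the complexity computation for tall ideals in
Greb\'{\i}k and Hru\v{s}\'ak \cite{GH}.

\begin{lemma}
\label{orth}
For every analytic $A\subseteq(\omega\times\omega)^\omega$ there is a compact
family $\cY\subseteq\cP(\Seq)$ such that
\begin{enumerate}
\item[(a)] $\emptyset\in\cY$, and each member of $\cY$ is a chain or an
antichain;
\item[(b)] if $y\in\cY$ and $z\notin A$, then $y\cap B_z$ is finite;
\item[(c)] every infinite subset of $\Seq$ has an infinite subset which either
belongs to $\cY$ or is included in $B_z$ for some $z\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonempty tree $\Theta$ on $(\omega\times\omega)\times\omega$ which
projects to $A$. Let $y$ be a chain with increasing enumeration
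$\nu_0,\nu_1,\ldots$, so that $\lh(\nu_n)\geq n$. Call $y$ {\em certified\/} if
for every $n<|y|$ there is $v\in\omega^n$ such that
\[(\nu_n\rest n,v)\in\Theta\qquad\mbox{and}\qquad
(\forall i<n)\big(v(i)\leq\lh(\nu_i)\big).\]
Let $\cY$ consist of all antichains and all certified chains. Then (a) holds.
The antichains form a closed set, and so do the chains. If a chain $y$ fails
the above demand at $n$, then so does every chain which agrees with $y$ on the
finitely many initial segments of $\nu_n$. Hence $\cY$ is closed.

If $y$ is an infinite certified chain, then $\bigcup y\in A$ by K\"onig's
Lemma. So $y$ meets $B_z$ in a finite set when $z\notin A$. For antichains and
finite chains this is trivial, and (b) follows.

By Ramsey's theorem, an infinite subset of $\Seq$ includes an infinite
antichain or an infinite subset of some $B_z$. For (c) it remains to consider
the second case with $z\in A$. Take $v\in\omega^\omega$ such that $(z,v)$ is a
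branch of $\Theta$, and thin out the chain so that $\lh(\nu_i)\geq v(i)$ for
all $i$. The result is certified.
\end{proof}

\begin{theorem}
\label{main}
Let $R\subseteq 2^\omega$ be closed and countably splitting, and let $\cA$ be a
$\boldsymbol\Pi^1_2$ monotone family on $\omega$. There are compact sets
$Z_m\subseteq R$ (for $m<\omega$) such that, writing
\[P_a=\bigcup_{m\in a}Z_m\qquad\mbox{and}\qquad
a(F)=\{m<\omega:Z_m\subseteq F\},\]
we have:
\begin{enumerate}
\item[(i)] $P_a$ is closed and $a(P_a)=a$ for every $a\subseteq\omega$;
\item[(ii)] a closed set $F\subseteq P_\omega$ is splitting if and only if
$a(F)\in\cA$.
\end{enumerate}
Consequently, $a\mapsto P_a$ is an isomorphism of $\cA$ onto a dense subset of
$\bK_{P_\omega}$.
\end{theorem}

\begin{proof}
Fix a coanalytic $C\subseteq\cP(\omega)\times\omega^\omega$ whose projection is
$\cP(\omega)\setminus\cA$. For $z\in(\omega\times\omega)^\omega$ let
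$a_z=\{m:z^0(m)=0\}$, and call $z$ {\em valid\/} if $(a_z,z^1)\in C$. So
$a_z\notin\cA$ for valid $z$. The set $A$ of all $z$ which are not valid is
analytic. Let $\cY$ be given by Lemma \ref{orth} for this $A$, and let
$L_p,d_p,\Gamma,\Psi$ be given by Lemma \ref{steer}. Enumerate $\Seq$ without
repetitions as $\langle t_p:p<\omega\rangle$.

The space $X=\cY\times\Gamma$ is compact, metrizable and zero-dimensional. Let
$U_0=\emptyset$, and let $U_1=X,U_2,U_3,\ldots$ list all its nonempty clopen
subsets. For $m<\omega$ and $(y,u)\in X$ put
\[D_m(y,u)=\{p:t_p\in y\}\cup
\big\{p:\lh(t_p)>m\mbox{ and }(y,u)\in U_{t^0_p(m)}\big\}.\]
For $u\in\Gamma$ and $D\subseteq\omega$, let $u[D]\in\Gamma$ agree with $u$ on
$D$ and take the value $*$ elsewhere. Define
\[\varphi_m(y,u)=\Psi\big(u[D_m(y,u)]\big)\qquad\mbox{and}\qquad
Z_m=\varphi_m[X].\]
For fixed $m$ and $p$, the set of pairs $(y,u)$ with $p\in D_m(y,u)$ is clopen.
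Hence $\varphi_m$ is continuous and $Z_m$ is a compact subset of $R$. By
\ref{steer}$(\alpha)$,
\begin{equation}
\label{idle}
\varphi_m(y,u)(d_p)=0\qquad\mbox{whenever }p\notin D_m(y,u).
\end{equation}
Informally, a valid $z$ names an infinite set of coordinates and lets the
$m$-th piece split it only from within $U_{z^0(m)}$.

\begin{claim}
\label{closed}
Every $P_a$ is closed.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\varphi_{m_k}(y_k,u_k)$ converges to $x$, where $m_k\in a$. If
some $m$ occurs infinitely often among the $m_k$, then $x\in Z_m$. Otherwise
$m_k\to\infty$, and we may assume that $(y_k,u_k)$ converges to some
$(y,u)\in X$. For fixed $p$ and all large $k$ we have $p\in D_{m_k}(y_k,u_k)$
if and only if $t_p\in y$. So $x=\Psi(u')$, where $u'=u[\{p:t_p\in y\}]$. But
$u'[D_m(y,u')]=u'$ for every $m$. Therefore $x=\varphi_m(y,u')$ belongs to
every $Z_m$.
\end{proof}

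\begin{claim}
\label{distinct}
Each $Z_m$ has a point which belongs to no $Z_{m'}$ with $m'\neq m$.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider the nodes $t$ of length greater than $m$ such that $t^0(m)=1$ and
$t^0$ vanishes elsewhere. Their second coordinates are arbitrary. So we can
find three positive integers, no two of them consecutive, which index such
nodes, the three nodes forming neither a chain nor an antichain. Let $S$ be the
set of these integers. Put $u(p)=(d_p,1)$ for $p\in S$ and $u(p)=*$ otherwise,
and let $x=\varphi_m(\emptyset,u)$. Since $U_1=X$ we have
$S\subseteq D_m(\emptyset,u)$, so $x=\Psi(u)$. By \ref{steer}$(\beta)$,
$x(d_p)=1$ for $p\in S$.

Suppose that $x=\varphi_{m'}(y,u')$ with $m'\neq m$. Then
$S\subseteq D_{m'}(y,u')$ by (\ref{idle}). For $p\in S$, either
$\lh(t_p)\leq m'$ or $U_{t^0_p(m')}=U_0=\emptyset$. Hence all three nodes
belong to $y$, contrary to \ref{orth}(a).
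\end{proof}

These two claims prove (i).

\begin{claim}
\label{splits}
If $a\in\cA$, then $P_a$ is splitting.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $I\in[\omega]^\omega$. Infinitely many of the sets $L_p$ meet $I$. By
\ref{orth}(c) there is an infinite $S\subseteq\{p:L_p\cap I\neq\emptyset\}$
such that $\{t_p:p\in S\}$ either belongs to $\cY$ or is included in $B_z$ for
a valid $z$. We first find $m\in a$, $(y,u_0)\in X$ and $N<\omega$ such that
\begin{equation}
\label{room}
S\setminus N\subseteq D_m(y,u)\qquad\mbox{for all $u\in\Gamma$ with }
u\rest N=u_0\rest N.
\end{equation}
In the first case take $y=\{t_p:p\in S\}$, $N=0$, and any $m\in a$ and
$u_0\in\Gamma$. In the second case $a_z\notin\cA$, so by monotonicity there is
$m\in a\setminus a_z$. Then $U=U_{z^0(m)}$ is a nonempty open set. Pick
$(y,u_0)\in U$. Take $N$ so large that $(y,u)\in U$ whenever
$u\rest N=u_0\rest N$, and that $\lh(t_p)>m$ for all $p\in S\setminus N$. For
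such $p$ we have $t^0_p(m)=z^0(m)$, which gives (\ref{room}).

Now choose $p_k\in S$ with $p_0>N$ and $p_{k+1}>p_k+1$, and pick
$n_k\in L_{p_k}\cap I$. Let $u$ agree with $u_0$ below $N$, let
$u(p_k)=(n_k,k\bmod 2)$, and let $u(p)=*$ for all other $p\geq N$. By
(\ref{room}), the sequence $u[D_m(y,u)]$ has the value $(n_k,k\bmod 2)$ at
$p_k$, and it has the value $*$ at $p_k-1$. So \ref{steer}$(\beta)$ yields
$\varphi_m(y,u)(n_k)=k\bmod 2$ for all $k$. The $n_k$ are distinct elements of
$I$, and thus $\varphi_m(y,u)\in P_a$ splits $I$.
\end{proof}

\begin{claim}
\label{fails}
If $F\subseteq P_\omega$ is closed and $a(F)\notin\cA$, then $F$ is not
splitting.
\end{claim}

\begin{proof}[Proof of the Claim]
We define $z\in(\omega\times\omega)^\omega$. For $m\in a(F)$ let $z^0(m)=0$.
For $m\notin a(F)$ the set $\varphi_m^{-1}[F]$ is a closed proper subset of
$X$, and we choose $z^0(m)\geq 1$ so that $U_{z^0(m)}$ is disjoint from it.
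Then $a_z=a(F)\notin\cA$, so we can choose $z^1$ making $z$ valid. Note that
\begin{equation}
\label{miss}
U_{z^0(m)}\cap\varphi_m^{-1}[F]=\emptyset\qquad\mbox{for every }m<\omega.
\end{equation}
Let $I=\{d_p:t_p\in B_z\}$, which is an infinite set.

Any $x\in F$ has the form $\varphi_m(y,u)$, and then $(y,u)\notin U_{z^0(m)}$
by (\ref{miss}). So if $t_p\in B_z$ and $p\in D_m(y,u)$, then $t_p\in y$. By
\ref{orth}(b) there are only finitely many such $p$. Now (\ref{idle}) shows
that $x\cap I$ is finite. Therefore no member of $F$ splits $I$.
\end{proof}

Since $P_{a(F)}\subseteq F$, Claims \ref{splits} and \ref{fails} give (ii). By
(i), $P_a\subseteq P_b$ is equivalent to $a\subseteq b$. By (i) and (ii),
$P_a\in\bK_{P_\omega}$ for $a\in\cA$, and every $F\in\bK_{P_\omega}$ includes
$P_{a(F)}$, where $a(F)\in\cA$. This proves the last assertion.
\end{proof}

\section{A collapsing condition}
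We can now answer Kunen's question. The family $R$ below may be $2^\omega$, any
closed set of positive measure, or the body of any splitting tree.

\begin{corollary}
\label{kunen}
Let $R\subseteq 2^\omega$ be closed and countably splitting.
\begin{enumerate}
\item There is $P\in\bK$ with $P\subseteq R$ such that $\bK$ below $P$ is
equivalent to $\Coll(\omega,\con)$. In particular, $P$ forces that $\omega_1$
is collapsed. Moreover, $P$ can be chosen so that $\bK_P$ is an $F_\sigma$ set
in the space of compact subsets of $2^\omega$.
\item There is $Q\in\bK$ with $Q\subseteq R$ such that no closed proper subset
of $Q$ is splitting. In particular, $Q$ forces that the generic extension
equals the ground model.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad Regard the family $\cC$ of Definition \ref{defC} as a monotone family
on $\omega$, and apply Theorem \ref{main} to it. Let $P$ be the perfect kernel
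of $P_\omega$. By Lemma \ref{basic}(2), $\bK$ below $P$ is equivalent to
$\bK_{P_\omega}$, and hence to $\cC$. Now use Proposition \ref{collapse}.

By \ref{main}(ii), $\bK_P$ is the union over $k$ of the sets
\[\{F\subseteq P:F\mbox{ is closed and }a(F)\in\cC_k\},\]
and we check that these are closed. Suppose that $F_j\to F$ and
$a(F_j)\in\cC_k$. Passing to a subsequence, we may assume that $a(F_j)$
converges to some $a\in\cC_k$. If $m\in a$, then $Z_m\subseteq F_j$ for all
large $j$, so $Z_m\subseteq F$. Thus $a\subseteq a(F)$, and $a(F)\in\cC_k$.

(2)\quad Apply Theorem \ref{main} to $\cA=\{\omega\}$ and let $Q=P_\omega$. By
\ref{main}(ii), $Q$ is its own only closed splitting subset. So it equals its
perfect kernel and is a minimal element of $\bK$. A generic filter containing
$Q$ is therefore $\{P\in\bK:Q\subseteq P\}$, which is in the ground model.
\end{proof}

Theorem \ref{main} in fact accounts for all cones.

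\begin{corollary}
\label{cones}
A forcing notion is equivalent to the part of $\bK$ below some condition if and
only if it is equivalent to a $\boldsymbol\Pi^1_2$ monotone family.
\end{corollary}

\begin{proof}
One direction follows from Theorem \ref{main} and Lemma \ref{basic}(2). For the
other, let $P\in\bK$. For $a\subseteq 2^{<\omega}$ consider the closed set
$F_a=\{x\in P:(\forall n)(x\rest n\in a)\}$, and let
\[\cA=\{a\subseteq 2^{<\omega}:
(\forall I\in[\omega]^\omega)(\exists x\in F_a)(x\mbox{ splits }I)\}.\]
This is a $\boldsymbol\Pi^1_2$ monotone family. The map sending $F\in\bK_P$ to
the tree of initial segments of its members is an order embedding into $\cA$.
Its range is dense, because the tree of $F_a$ is included in $a$.
\end{proof}

\begin{example}
Any nonempty analytic set of nonempty subtrees of $\omega^{<\omega}$ is dense
in its upward closure, which is an analytic monotone family. Hence each of the
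Cohen, random, Sacks, Silver, Miller, Laver and Mathias forcings is equivalent
to $\bK$ below some condition. So is $\cP(\omega)/{\mathcal J}$ for every
proper $\boldsymbol\Sigma^1_2$ ideal $\mathcal J$, since the
$\mathcal J$--positive sets form a $\boldsymbol\Pi^1_2$ monotone family. All
these conditions can be found inside any given closed countably splitting
family.
\end{example}

\begin{remark}
\begin{enumerate}
\item In Corollary \ref{kunen}(1), ``$F_\sigma$'' cannot be improved to
``closed''. If $\bK_P$ is closed, then it contains the intersection of each of
its nonempty chains. By Zorn's Lemma the minimal conditions are then dense in
$\bK_P$, so forcing with it adds nothing.
\item The forcing with sequences $\langle w_n:n<\omega\rangle$ satisfying
$\lim_n|w_n|=\infty$ from \cite{RSS} is itself a Borel monotone family, so it
too occurs as a cone. It could replace $\cC$ in Corollary \ref{kunen}(1),
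except for the last sentence. The forcing of \cite{LMS} mentioned in the
Introduction could also be used for the collapse.
\end{enumerate}
\end{remark}

\end{document}
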